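\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{\bf The Alon-Tarsi number of a 1-planar graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper proves that every $1$-planar graph has Alon-Tarsi number at most $7$, and is therefore $7$-paintable and $7$-choosable. This answers a question of Barr and Biedl. The same induction shows that every $1$-planar graph $G$ has a matching $M$ with $AT(G-M)\le 6$.
\end{abstract}

\section{Introduction}

Let $G$ be a graph and let $k$ be a positive integer. If $G$ can be properly coloured from every assignment of lists of $k$ colours to its vertices, then $G$ is \emph{$k$-choosable}. The smallest such $k$ is the \emph{choice number} $\chi_\ell(G)$. A graph is \emph{$1$-planar} if it has a drawing in the plane in which each edge is crossed at most once.

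Ringel \cite{Ringel} introduced $1$-planar graphs in order to colour the vertices and faces of a plane graph simultaneously, and proved that they are $7$-colourable. Borodin \cite{Borodin} lowered the bound to $6$, which is attained by $K_6$. Less is known about lists. A $1$-planar graph on $n\ge 3$ vertices has at most $4n-8$ edges (see \cite{PT}), so it is $7$-degenerate and $8$-choosable. Albertson and Mohar \cite{AM} obtained the bound $8$ also for graphs $1$-embedded in a surface with large edge-width. Lists of size $6$ suffice if no two crossings involve a common vertex \cite{YWWL}.

Wang and Lih \cite{WL} proved that the vertices and faces of a plane graph can be coloured simultaneously from lists of size $7$. Their theorem is sometimes quoted as saying that all $1$-planar graphs are $7$-choosable. Barr and Biedl \cite{BB} pointed out that it covers the subgraphs of optimal $1$-planar graphs (those with $4n-8$ edges) but not the whole class, and they posed the general case as an open problem.

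\begin{question}[\cite{BB}]\label{q-bb}
Is every $1$-planar graph $7$-choosable?
\end{question}

We approach this question through polynomials. Take a variable $x_v$ for each vertex $v$. For a set $F$ of edges put
\[
P_F=\prod_{uv\in F}(x_u-x_v),
\]
and write $P_G$ for $P_{E(G)}$. These polynomials are defined up to sign, which will never matter. The \emph{Alon-Tarsi number} $AT(G)$ is the least $k$ for which $P_G$ has a monomial with non-zero coefficient and with all exponents less than $k$. Let $\chi_P(G)$ be the \emph{paint number}, the on-line version of the choice number. By the theorems of Alon and Tarsi \cite{AT} and Schauz \cite{Schauz},
\[
\chi_\ell(G)\le \chi_P(G)\le AT(G).
\]

Thomassen \cite{Thomassen} proved the $5$-choosability of planar graphs by an induction along the boundary cycle. Three papers carried this induction over to the graph polynomial.

\begin{theorem}\label{thm-planar}
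Let $G$ be a planar graph.
\begin{itemize}
\item[(1)] {\rm (Zhu \cite{Zhu})} $AT(G)\le 5$.
\item[(2)] {\rm (Grytczuk and Zhu \cite{GZ})} $AT(G-M)\le 4$ for some matching $M$.
\item[(3)] {\rm (Kim, Kim and Zhu \cite{KKZ})} $AT(G-E(F))\le 3$ for some forest $F$.
\end{itemize}
\end{theorem}

In this paper we answer Question~\ref{q-bb} affirmatively, by showing that $AT(G)\le 7$ for every $1$-planar graph $G$. To our knowledge, the best general bound on each of $\chi_\ell$, $\chi_P$ and $AT$ was previously $8$. The result also extends the theorem of Wang and Lih to on-line lists. We prove at the same time that $AT(G-M)\le 6$ for some matching $M$. A theorem of Hendrey and Wood \cite{HW} on sparse graphs gives, for each assignment of lists of size $6$, a matching whose deletion makes $G$ colourable from those lists. Here one matching serves all assignments. We do not decide whether $1$-planar graphs themselves are $6$-choosable.

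The scheme of the proof is that of \cite{KKZ}. Small exponents are prescribed on the boundary. The graph is cut into two parts, and the common vertices get exponent $0$ in the second part, so that coefficients multiply. The edges to be deleted are collected along the way. The new difficulty is that a cut may be crossed by an edge with an end on the boundary, where there is no room for a larger exponent. We eliminate that end from the polynomial. This leaves one linear factor, which is carried through the induction.

\section{Polynomials and framed graphs}

Let $f$ assign a positive integer to each element of a set $V$. A real polynomial $P$ in the variables $x_v$, $v\in V$, is \emph{$f$-good} if it has a monomial with non-zero coefficient in which each $x_v$ has exponent less than $f(v)$. We call such a monomial a \emph{witness}. Equivalently, $P$ lies outside the ideal $I_f$ generated by the powers $x_v^{f(v)}$.

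Thus every factor of an $f$-good polynomial is $f$-good, and increasing $f$ preserves goodness. If $f(v)=1$, then substituting $x_v=0$ does not affect whether a polynomial is $f$-good.

The first lemma is the product formula used for chords in \cite{KKZ}, with additional edges between the two parts. We write $d_F(u)$ for the number of edges of $F$ at $u$.

\begin{lemma}\label{lem-glue}
For $i=1,2$, let $P_i$ be an $f_i$-good polynomial with variables indexed by $V_i$, and assume $f_2=1$ on $V_1\cap V_2$. Let $F$ be a set of edges between $V_1$ and $V_2\setminus V_1$. Put $f=f_1$ on $V_1$ and $f=f_2+d_F$ on $V_2\setminus V_1$. Then $P_1P_2P_F$ is $f$-good.
\end{lemma}

\begin{proof}
Let $\mu_1$ be a witness for $P_1$ of least degree, and let $\mu_2$ be a witness for $P_2$. The monomial $\nu=\mu_2\prod_{u\in V_2\setminus V_1}x_u^{d_F(u)}$ contains no variable indexed by $V_1$. Setting these variables to zero, we see that the coefficient of $\nu$ in $P_2P_F$ is, up to sign, that of $\mu_2$ in $P_2$.

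A monomial of $P_1$ that divides $\mu_1\nu$ divides $\mu_1$. It is then a witness, and so it equals $\mu_1$. Hence the coefficient of $\mu_1\nu$ in $P_1P_2P_F$ is a product of two non-zero numbers.
\end{proof}

We say that a polynomial $R$ \emph{costs $s$ at the vertex $c$} (with respect to $f$) if, for every $f$-good $P$, the product $RP$ is good once $f(c)$ is increased by $s$. Part (1) of the next lemma rests on replacing $x_c-x_v$ by $x_c^s-x_v^s$. This device is known from the work of Kozik and Podkanowicz \cite{KP} and of Zhou, Zhu and Zhu \cite{ZZZ}.

\begin{lemma}\label{lem-cost}
Let $c$ and $v$ be distinct elements of $V$.
\begin{itemize}
\item[(1)] At $c$, the factor $x_c$ costs $1$ and the factor $x_c-x_v$ costs $f(v)$. If $f(v)\le 2$, then $(x_c-x_v)(x_c+x_v)$ costs $2$.
\item[(2)] Assume $(x_c+x_v)Q$ is $f$-good. Add a new vertex $b$ to $V$, with $f(b)=2$. Then $(x_b-x_c)(x_b-x_v)Q$ is $f$-good.
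\item[(3)] Assume $f(v)=1$ and $(x_c-x_v)Q$ is $f$-good. Then $Q$ is good after $f(c)$ is decreased by $1$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $R$ be one of the three factors and $s$ its claimed cost. Let $f'$ be $f$ with $f(c)$ increased by $s$. In each case $x_c^s$ lies in the ideal generated by $R$ and $x_v^{f(v)}$. So $RP\in I_{f'}$ implies $x_c^sP\in I_{f'}$, which implies $P\in I_f$.

(2) As a polynomial in $x_b$, the product has linear coefficient $-(x_c+x_v)Q$.

(3) Since $f(v)=1$, the polynomial $x_cQ$ is $f$-good. Divide a witness by $x_c$.
\end{proof}

Next we put the drawings into a standard form. For a plane multigraph $H$, let $H^+$ be the simple graph on $V(H)$ in which two vertices are adjacent when they lie on a common face. Call $H$ a \emph{frame} if it is connected and loopless and each face is bounded by a cycle of length $3$ or $4$. The following observation is well known.

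\begin{lemma}\label{lem-frame}
Every $1$-planar graph is a subgraph of $H^+$ for some frame $H$.
\end{lemma}

\begin{proof}
We may assume that the graph has an edge. Take a $1$-planar drawing with the fewest crossings, so that any two crossing edges have four distinct ends. For each crossing, draw a $4$-cycle of new uncrossed edges through these four ends, running alongside the two edges, and then delete the two edges. Each such $4$-cycle now bounds a face. Add edges in the other faces to make the multigraph connected.

In each of these other faces, with boundary walk $w_1\ldots w_n$, draw a new cycle $a_1b_1\ldots a_nb_n$. Join $a_i$ to $w_i$, join $b_i$ to $w_i$ and $w_{i+1}$ (indices modulo $n$), and join a new central vertex to the whole new cycle. All the new faces are triangles, and the result is the required frame.
\end{proof}

A \emph{framed graph} is a simple graph $G$ drawn in the plane with the following properties.
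\begin{itemize}
\item The uncrossed edges form a $2$-connected spanning plane subgraph whose interior faces have length $3$ or $4$.
\item Each interior $4$-face contains both its diagonals, and there are no other crossed edges.
\end{itemize}
The faces, boundary cycle and interior vertices of $G$ are those of this plane subgraph. The vertices of an interior face form a clique.

Let $Q$ be a path of length $1$ or $2$ in $G$ which has its ends on the boundary cycle and otherwise lies inside it. It divides the disc into two closed discs. Let $G_1$ and $G_2$ consist of the vertices and edges drawn in these discs. We say that they arise by \emph{cutting along $Q$}.

If an edge $uv$ of $Q$ is a diagonal of a face $ub_1vb_2$, then, with suitable labels, $uvb_i$ is a triangular face of $G_i$ for $i=1,2$, and the edge $b_1b_2$ belongs to neither part. Every other interior face is a face of one part, and every other edge belongs to a part. So $G_1$ and $G_2$ are framed graphs, each with fewer edges than $G$.

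\begin{lemma}\label{lem-two}
Assume a framed graph has an interior vertex and its boundary cycle $C$ has no chord. Then each interior face has at most two vertices on $C$.
\end{lemma}

\begin{proof}
Three such vertices would be pairwise adjacent, so they would form the whole of $C$. The graph is simple and the edges of $C$ are uncrossed, so all three edges would be sides of the face. Then $C$ would bound an interior face, and there would be no interior vertex.
\end{proof}

\section{Alon-Tarsi number of a 1-planar graph}

\begin{theorem}\label{thm-main}
Every $1$-planar graph $G$ satisfies $AT(G)\le 7$. Moreover, $G$ has a matching $M$ with $AT(G-M)\le 6$.
\end{theorem}

We prove both statements together. Fix $\kappa\in\{6,7\}$ for the rest of the proof. For the first statement alone, one may take $\kappa=7$ and ignore all matchings.

\begin{definition}\label{def-config}
A \emph{configuration} is a framed graph $G$ with the following data.
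\begin{itemize}
\item[(1)] The boundary cycle is written as $C=hv_0v_1\ldots v_k$, where $k\ge1$ and $v_0\ldots v_k$ is an induced path of $G$. We call $h$ the \emph{hub}.
\item[(2)] Each of the edges $hv_0$ and $hv_k$ may be \emph{marked}. The interior face at a marked edge must be a triangle whose third vertex is interior. That vertex is the \emph{tip} of the edge.
\item[(3)] There may be one \emph{extra factor} $X=x_q+\lambda x_{v_m}$, where $\lambda\in\{0,1\}$, $0\le m<k$, the vertex $q$ is interior, and $v_mv_{m+1}q$ is a face. In this case we require:
\begin{itemize}
\item[$(*)$] no interior vertex has neighbours in both $\{v_0,\ldots,v_{m-1}\}$ and $\{v_{m+1},\ldots,v_k\}$.
\end{itemize}
If there is no extra factor, put $X=1$ and $m=0$, so that $(*)$ still holds.
\end{itemize}
Let $a(u)$ be the number of marked edges with tip $u$. The \emph{bound} of the configuration is the function
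\[
f(u)=\begin{cases}
1 & \text{if } u\in\{h,v_0,v_k\},\\
2 & \text{if } u\in\{v_1,\ldots,v_{k-1}\},\\
\kappa-a(u) & \text{if $u$ is interior.}
\end{cases}
\]
\end{definition}

A configuration with an extra factor may have a \emph{spare edge}. If $\lambda=0$, the spare edge is $qv_m$. If $\lambda=1$, $m=0$ and $hv_0$ is marked with tip $q$, the spare edge is $qh$. No other configuration has a spare edge.

\begin{definition}\label{def-nice}
A matching $M$ in a configuration $G$ is \emph{nice} if
\begin{itemize}
\item[(1)] the polynomial $\Phi=X\cdot P_{E(G)\setminus(E(C)\cup M)}$ is $f$-good;
\item[(2)] each edge of $M$ joins two interior vertices or is the spare edge, and $M=\emptyset$ if $\kappa=7$.
\end{itemize}
\end{definition}

The next lemma is the main step towards Theorem~\ref{thm-main}.

\begin{lemma}\label{lem-main}
Every configuration has a nice matching.
\end{lemma}

\begin{proof}
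We use induction on $|E(G)|$. If $G$ is a triangle, then $M=\emptyset$ gives $\Phi=1$. Otherwise we cut $G$ into two smaller configurations $G_1$ and $G_2$. We write $f_i$ for the bound of $G_i$, $M_i$ for a nice matching in $G_i$, and $\Phi_i$ for the corresponding $f_i$-good polynomial.

\medskip
\noindent{\bf Case 1}: The boundary cycle has a chord.

Since the path is induced, the chord is $hv_i$ with $0<i<k$. Cut along it, so that $G_1$ has boundary $hv_0\ldots v_i$ and $G_2$ has boundary $hv_i\ldots v_k$. Both have hub $h$. Marked edges stay marked. The extra factor, if any, goes to the part containing the edge $v_mv_{m+1}$, where $(*)$ still holds.

If $hv_i$ is uncrossed, let $F=\emptyset$ and $t=2$. Otherwise let $F=\{b_1b_2\}$, where $b_1b_2$ is the edge crossing it, with $b_1$ in $G_1$ and $b_2$ in $G_2$. Both ends are adjacent to $v_i$. So $b_1$ is interior or equals $v_{i-1}$, and $b_2$ is interior or equals $v_{i+1}$. As $v_{i-1}v_{i+1}$ is not an edge, at least one end is interior. Let $t=1$ if $b_1$ is interior, and $t=2$ otherwise. Mark $hv_i$ in $G_t$; its tip is $b_t$.

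Apply Lemma~\ref{lem-glue} with $\Phi_t$ as the second polynomial. It shows that $\Phi_1\Phi_2P_F$ is good for the function that has value $1$ at $v_i$ and agrees with $f$ elsewhere. The remaining factor $x_{v_i}-x_h$ costs $1$ at $v_i$. Thus $M=M_1\cup M_2$ satisfies Definition~\ref{def-nice}(1).

At most one part has a spare edge, and the parts have disjoint interiors, so $M$ is a matching. The spare edge of a part is the spare edge of $G$, except possibly when $m=i$ and $hv_i$ is marked in $G_2$ with tip $q$. But then $b_1=v_{m-1}$ and $b_2=q$, so $q$ is adjacent to both $v_{m-1}$ and $v_{m+1}$, contrary to $(*)$. Hence $M$ is nice.

\medskip
\noindent{\bf Case 2}: The boundary cycle is chordless.

As $G$ is not a triangle, it has an interior vertex, and Lemma~\ref{lem-two} applies. List the edges at $v_m$ in their order inside the disc, from $v_mv_{m-1}$ to $v_mv_{m+1}$, where $v_{-1}=h$. Let $v_mc$ be the first of them for which $c$ is interior and has a neighbour in $\{v_{m+1},\ldots,v_k\}$. Such an edge exists, because the interior face at $v_mv_{m+1}$ has an interior vertex. Let $j$ be the largest index with $cv_j\in E(G)$, and cut along $v_mcv_j$.

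The part $G_1$ containing $h$ has hub $h$ and path
\[
v_0\ldots v_m\,c\,v_j\ldots v_k .
\]
This path is induced in $G_1$, by $(*)$ and the choice of $j$. (If $j=m+1$, the edge $v_mv_j$ lies only in $G_2$.) A marked edge of $G$ stays marked in $G_1$ unless its tip is $c$. Thus $f_1(c)=2$, and $f_1=f$ on the other vertices of $G_1$.

The part $G_2$ has hub $c$ and path $v_m\ldots v_j$. If $G$ has an extra factor and $q\ne c$, then $q$ is interior in $G_2$, and we give this factor to $G_2$. Condition $(*)$ is vacuous there, since $v_m$ is the first vertex of the path.

\smallskip
\emph{The edges crossing the cut.} Start with $F=\emptyset$. Suppose $v_mc$ is crossed by an edge $gb$, where $v_mcg$ is a face of $G_1$ and $v_mcb$ is a face of $G_2$. If $b$ were on $C$, then $b=v_{m+1}$, and $g$ would be interior by Lemma~\ref{lem-two}. Since $v_mg$ precedes $v_mc$, this would contradict the choice of $c$. So $b$ is interior in $G_2$. We mark $cv_m$ in $G_2$ and put $gb$ into $F$.

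Suppose $cv_j$ is crossed by an edge $wb'$, where $cv_jw$ is a face of $G_1$ and $cv_jb'$ is a face of $G_2$. If $b'$ is on $C$, then $b'=v_{j-1}$, and $w$ is interior by Lemma~\ref{lem-two}. There are three possibilities.
\begin{itemize}
\item[(a)] The vertex $b'$ is interior. We mark $cv_j$ in $G_2$ and put $wb'$ into $F$.
\item[(b)] $b'=v_{j-1}$ and $j-1>m$. We give $G_1$ the extra factor $x_w+x_c$. We also delete $v_j$ from $G_2$, where it has degree $2$. The path of $G_2$ now ends at $v_{j-1}$, and the boundary edge $cv_{j-1}$ is unmarked.
\item[(c)] $b'=v_{j-1}$ and $j-1=m$. The interior face of $G$ at $v_mv_{m+1}$ has length $4$, so $G$ has no extra factor and $m=0$. We give $G_1$ the extra factor $x_w+0\cdot x_c$.
\end{itemize}
In all other situations $G_1$ has no extra factor.

In (b) and (c) we must verify $(*)$ for $G_1$, with $c$ in the role of $v_m$. Let $u$ be an interior vertex of $G_1$ with a neighbour in $\{v_j,\ldots,v_k\}$. By $(*)$ for $G$, it has no neighbour in $\{v_0,\ldots,v_{m-1}\}$. An edge $v_mu$ of $G_1$ would precede $v_mc$, contrary to the choice of $c$. So both parts are configurations, and the induction hypothesis applies to them.

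\smallskip
\emph{The matching.} If $\kappa=6$, $G$ has a spare edge and $q=c$, let $M_0$ consist of the spare edge. Otherwise let $M_0=\emptyset$. Put $M=M_0\cup M_1\cup M_2$.

The only edge of $M_1$ that can meet the boundary of $G_1$ is $wc$ in (c), and then $G$ has no extra factor. An edge of $M_2$ can meet the boundary of $G_2$ only if $G$ has an extra factor with $q\ne c$. That edge is either $qc$, which joins two interior vertices of $G$, or $qv_m$ with $\lambda=0$, which is the spare edge of $G$. Finally, $M_0\neq\emptyset$ only if $G$ has an extra factor with $q=c$. These three situations exclude one another. Hence $M$ is a matching and satisfies Definition~\ref{def-nice}(2).

\smallskip
\emph{The polynomial.} We first exchange the extra factor of $\Phi_1$ for the edges it stands for. In (b), the vertex $v_{j-1}$ is not in $G_1$ and $f(v_{j-1})=2$. By Lemma~\ref{lem-cost}(2), we may replace $x_w+x_c$ by
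\[
(x_{v_{j-1}}-x_c)(x_{v_{j-1}}-x_w).
\]
In (c), we may replace $x_w$ by $x_w-x_{v_0}$, since $f(v_0)=1$. Otherwise we leave $\Phi_1$ unchanged. Call the result $\Psi$. Let $V_1$ be $V(G_1)$, with $v_{j-1}$ added in (b). Then $\Psi$ is good for the function on $V_1$ that has value $2$ at $c$ and agrees with $f$ elsewhere.

Now multiply $\Psi$ by $(x_c-x_{v_m})(x_c-x_{v_j})$, and also by $X$ if $q=c$. Omit the factor belonging to the edge of $M_0$, if there is one. Call the result $\Psi'$. We claim that $\Psi'$ is $f$-good.

Let $\alpha=1$ if $hv_0$ is marked in $G$ with tip $c$, and $\alpha=0$ otherwise. Define $\beta$ in the same way for $hv_k$, so that $f(c)=\kappa-\alpha-\beta$. If $\alpha=1$, then $c$ is adjacent to $v_0$, and $(*)$ gives $m=0$. If $\beta=1$, then $j=k$. Therefore
\begin{equation}\label{eq-ends}
\alpha+f(v_m)\le 2\qquad\text{and}\qquad \beta+f(v_j)\le 2 .
\end{equation}
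The factor $x_c-x_{v_j}$ costs $f(v_j)$ at $c$. We show, using Lemma~\ref{lem-cost} and \eqref{eq-ends}, that the other changes have a total cost $s$ at $c$ with
\begin{equation}\label{eq-cost}
\alpha+s\le \kappa-4 .
\end{equation}
\begin{itemize}
\item Suppose $G$ has no extra factor, or $q\ne c$. Then $s=f(v_m)$ and $\alpha+s\le2$.
\item Suppose $q=c$ and $\lambda=0$. If $\kappa=7$, then $s=1+f(v_m)$ and $\alpha+s\le 3$. If $\kappa=6$, then $M_0=\{cv_m\}$, so $s=1$ and $\alpha+s\le2$.
\item Suppose $q=c$ and $\lambda=1$. The product $(x_c-x_{v_m})X$ costs $2$, which gives \eqref{eq-cost} unless $\kappa=6$ and $\alpha=1$. In that case $m=0$ and $M_0=\{ch\}$. The edge $ch$ is a chord of the boundary of $G_1$ and is not in $M_1$, so $x_c-x_h$ is a factor of $\Psi$. By Lemma~\ref{lem-cost}(3), omitting it saves $1$. Thus $s=1$ and $\alpha+s=2$.
\end{itemize}
By \eqref{eq-ends} and \eqref{eq-cost}, the value needed at $c$ is
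\[
2+s+f(v_j)\le 2+(\kappa-4-\alpha)+(2-\beta)=f(c).
\]
This proves the claim.

The set $V_1\cap V(G_2)$ consists of the hub of $G_2$ and the two ends of its path, so $f_2=1$ on it. The other boundary vertices of $G_2$ have $f_2=f=2$ and meet no edge of $F$. An interior vertex $u$ of $G_2$ is not a tip in $G$, because the triangular faces of $G$ at $h$ lie in $G_1$. It is the tip of exactly $d_F(u)$ marked edges of $G_2$, so $f_2(u)+d_F(u)=\kappa=f(u)$. By Lemma~\ref{lem-glue}, the product $\Psi'\Phi_2P_F$ is $f$-good.

This product consists of $X$ and one factor for each edge of $E(G)\setminus(E(C)\cup M)$. So it equals $\pm\Phi$, and $M$ is nice.
\end{proof}

It remains to pass from framed graphs, which are simple, to arbitrary frames.

\begin{lemma}\label{lem-sphere}
Let $H$ be a frame and let $uv$ be an edge of $H$. Put $f(u)=f(v)=1$ and $f=\kappa$ elsewhere. Then $H^+$ has a matching $M$, covering neither $u$ nor $v$ and empty if $\kappa=7$, such that $P_{H^+-uv-M}$ is $f$-good.
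\end{lemma}

\begin{proof}
Regard $H$ as drawn on the sphere. We use induction on the number of vertices and, subject to that, on the number of $4$-faces.

Suppose two opposite vertices of a $4$-face also lie together on another face. Add to $H$ the diagonal joining the other two vertices of the $4$-face. This leaves $H^+$ unchanged and reduces the number of $4$-faces, so we are done by induction.

Suppose $H$ has two parallel edges, with ends $u'$ and $v'$. Each side of this $2$-cycle contains a vertex, as no face has length $2$. Deleting everything strictly on one side, together with one of the two edges, leaves a frame with fewer vertices. The two frames $H_1,H_2$ obtained in this way share only the vertices $u',v'$, and $H^+=H_1^+\cup H_2^+$. We may assume that $u$ and $v$ are adjacent in $H_1$. Apply the induction hypothesis to $H_1$ with $uv$ and to $H_2$ with $u'v'$. By Lemma~\ref{lem-glue} with $F=\emptyset$, the union of the two matchings is as required.

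In the remaining case, drawing both diagonals in every $4$-face creates no parallel edges, and so gives a drawing of $H^+$. Choose a face of $H$ at $uv$. It is a triangle $uvz$ or a $4$-face $uvzg$. In the latter case delete the diagonal $vg$. Taking $uvz$ as the outer face, we obtain a framed graph. Make it a configuration with hub $u$, path $vz$ and no extra factor. If $vg$ was deleted, mark $uz$, whose tip is $g$.

Lemma~\ref{lem-main} gives a nice matching $M$, which covers only interior vertices. Restoring the edges $zu$ and $zv$ raises the bound at $z$ from $1$ to $3$. Restoring $vg$, if it was deleted, raises the bound at $g$ from $\kappa-1$ to $\kappa$. Hence $P_{H^+-uv-M}$ is $f$-good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Lemma~\ref{lem-frame}, $G$ is a subgraph of $H^+$ for some frame $H$. Apply Lemma~\ref{lem-sphere} to any edge $uv$ of $H$, and restore $uv$ at cost $1$. This gives $AT(H^+-M)\le\kappa$, where $M=\emptyset$ if $\kappa=7$. Let $M'=M\cap E(G)$. Since $P_{G-M'}$ divides $P_{H^+-M}$, we have $AT(G-M')\le\kappa$.
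\end{proof}

As $K_6$ is $1$-planar, the largest choice number and the largest Alon-Tarsi number of a $1$-planar graph are each $6$ or $7$. We have not been able to determine either value.

\begin{question}
Is every $1$-planar graph $6$-choosable? More strongly, can the matching in Theorem~\ref{thm-main} always be taken to be empty?
\end{question}

\end{document}
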